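\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\PP{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\G{\mathcal{G}}
\def\NE{\overline{\mathrm{NE}}}

\begin{document}

\title[Symplectic Coolidge-Nagata problem]{Symplectic cuspidal curves have bounded Cremona degree or are of Halphen type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $\bar E\subseteq \PP^2$ be a symplectic curve of genus $g$ whose singularities are locally irreducible. We show that $\bar E$ is Cremona equivalent either to a curve whose degree is bounded in terms of $g$, or to a Halphen curve, in which case $g\leq 1$. For rational curves the bound is $84$. The main step is a Miyaoka type inequality for $2K+E$. We derive it from Heegaard Floer theory, so it needs no integrable complex structure. \end{abstract}

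\maketitle

\section{Main result}

A \emph{symplectic curve} in a symplectic four-manifold is a closed subset which is a symplectic surface away from finitely many points, and is modeled on a complex curve germ near each of them \cite{GS}. All our curves are irreducible. A curve is \emph{cuspidal} if it has one branch at every point. Two curves are \emph{Cremona equivalent} if one is carried to the other by symplectic deformations and by proper transforms under symplectic blow-ups and blow-downs.

The Coolidge-Nagata conjecture says that a complex rational cuspidal curve in $\PP^2$ is Cremona equivalent to a line. Palka \cite{Pal} proved it for curves with more than four cusps, and Koras and Palka \cite{KP} proved it in general. Both proofs depend on the logarithmic Bogomolov-Miyaoka-Yau inequality, which is not known for symplectic pairs. For symplectic curves, Golla and K\"utle \cite{GK} proved the conjecture up to degree seven. Golla and Starkston \cite{GS} showed that a rational curve with a single cusp, whose link is a torus knot, is isotopic to a complex one.

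We prove a bounded form of the symplectic conjecture, with no assumption on the degree, on the cusps or on the genus. By a \emph{Halphen curve} we mean a curve of degree $3k$ with nine points of multiplicity $k$ and at most one further singular point, which is a node. Its genus is zero or one.

\begin{theorem}\label{thm:main} Let $\bar E\subseteq \PP^2$ be a symplectic cuspidal curve of geometric genus $g$.
\begin{enumerate}[(i)]
\item If $g=0$ then $\bar E$ is Cremona equivalent to a plane curve of degree at most $84$ or to a Halphen curve.
\item In general, $\bar E$ is Cremona equivalent to a plane curve of degree at most $12(3g+5)^2$ or to a Halphen curve. The second possibility does not occur for $g\geq 2$.
\end{enumerate}
\end{theorem}

Nothing of this kind holds without the assumption on singularities, as nodal rational curves of large degree show. Our substitute for the Bogomolov-Miyaoka-Yau inequality is the following bound. It is linear in the Euler characteristic $2g+1$ of $\PP^2-\bar E$.

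\begin{theorem}\label{thm:volume} Let $\bar E$ be as above. Then one of the following holds.
\begin{enumerate}[(i)]
\item $\bar E$ is Cremona equivalent to a line, or $g\geq 1$ and it is Cremona equivalent to a plane curve of degree at most $g+3$.
\item $\bar E$ is Cremona equivalent to a smooth curve $E_0$ on a rational surface with canonical class $K_0$, such that $2K_0+E_0$ is nef and $$(2K_0+E_0)^2\leq 28g+40.$$ For $g=0$ the right side can be replaced by $24$.
\end{enumerate}
\end{theorem}

We do not prove the full symplectic Coolidge-Nagata conjecture. It would replace $84$ by $1$ and remove the Halphen curves from \ref{thm:main}(i). For complex rational curves the theorem of Koras and Palka is therefore stronger than ours.

In section \ref{sec:prelim} we construct a minimal model and restate the semigroup distribution theorem as the existence of a certain homology class. In section \ref{sec:ineq} we use this class to prove two inequalities, the first of which gives \ref{thm:volume}. In section \ref{sec:degree} we deduce \ref{thm:main}. In section \ref{sec:halphen} we show why the method cannot exclude Halphen curves.

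\section{Preliminaries}\label{sec:prelim}

\subsection{Symplectic rational surfaces} Let $X$ be a symplectic four-manifold diffeomorphic to $\PP^2$ blown up $n$ times, and let $K$ be its canonical class. We identify homology with cohomology, and curves with their classes. For $A\in H_2(X,\Z)$ put $\chi(A)=1+\frac12A\cdot(A-K)$.

A class $G$ is \emph{exceptional} if $G^2=K\cdot G=-1$ and $G$ is represented by a smoothly embedded sphere. A \emph{standard basis} is an orthogonal basis $H,e_1,\ldots,e_n$, such that $H^2=1$, the $e_i$ are exceptional and $K=-3H+\sum e_i$. The \emph{positive cone} is the closure of the component of $\{x: x^2>0\}$ which contains the symplectic class. It contains $H$. For $x,y$ in this cone we have
\begin{equation}\label{eq:cone} x\cdot y\geq \sqrt{x^2\,y^2}.\end{equation}
For a tamed almost complex structure $J$, let $\NE$ be the closed convex cone spanned by the $J$-holomorphic curves. Taming is an open condition, so the class of a taming form is positive on $\NE-\{0\}$. In particular, $\NE$ is spanned by its extremal rays.

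\begin{proposition}\label{prop:known} Let $X$ and $J$ be as above.
\begin{enumerate}[(i)]
\item Standard bases exist. Permutations of the $e_i$ and the reflection in $H-e_1-e_2-e_3$ take a standard basis to a standard basis. The classes $H-e_i-e_j$, $i\neq j$, are exceptional, and $G\cdot H\geq 0$ for every exceptional class $G$.
\item $\NE$ contains the exceptional classes and the positive cone. Hence a class which is non-negative on $\NE$ lies in the positive cone.
\item If $b_2(X)\geq 3$ then every extremal ray of $\NE$ on which $K$ is negative is spanned by an embedded $J$-holomorphic sphere of square $-1$.
\item Let $E\subseteq X$ be a smooth symplectic curve. Pairwise orthogonal exceptional classes $G_i$ with $G_i\cdot E\geq 0$ are represented by disjoint symplectic spheres meeting $E$ transversally and positively.
\item A smooth symplectic sphere of square $1$ is Cremona equivalent to a line.
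\end{enumerate}
\end{proposition}

Parts (i) and (ii) are standard consequences of the Taubes-Seiberg-Witten theory, see \cite{LL}. Part (iii) is Zhang's cone theorem \cite[1.1]{Zh}. Part (iv) follows from \cite[1.2.7]{MO} and positivity of intersections. Part (v) is due to McDuff \cite{McD}. For proper transforms of singular symplectic curves see \cite[\S 3]{GS}.

\subsection{Minimal pairs} Let $E_0$ be a smooth symplectic curve of genus $g$ on a rational surface $X_0$, which may also be $S^2\times S^2$. Let $K_0$ be the canonical class. We call $(X_0,E_0)$ \emph{minimal} if no exceptional class $G$ has $G\cdot E_0\in\{0,1\}$. By \ref{prop:known}(iv) every pair can be blown down to a minimal one, keeping the curve smooth.

We fix a tamed $J$ for which $E_0$ is holomorphic, and we call a class \emph{nef} if it is non-negative on $\NE$. Put $$N=2K_0+E_0,\qquad \gamma=-E_0^2,\qquad p=K_0\cdot(K_0+E_0).$$ By the adjunction formula
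\begin{equation}\label{eq:N} N^2=4p-\gamma,\qquad N\cdot E_0=K_0\cdot E_0+2g-2=\gamma+4g-4.\end{equation}
The next lemma is a symplectic form of the criterion of Coolidge and Kumar-Murthy \cite{Coo,KM}.

\begin{lemma}\label{lem:minimal} Let $(X_0,E_0)$ be minimal.
\begin{enumerate}[(i)]
\item If $b_2(X_0)\leq 2$ then $E_0$ is Cremona equivalent to a line for $g=0$, and to a plane curve of degree at most $g+3$ for $g\geq 1$.
\item If $b_2(X_0)\geq 3$ then $N$ is nef. In particular, $N$ lies in the positive cone, $N\cdot E_0\geq 0$, and $G\cdot E_0\geq 2$ for every exceptional class $G$.
\end{enumerate}
\end{lemma}

\begin{proof} (i) We do not use minimality here. On $S^2\times S^2$ write $E_0=(a,b)$, so that $(a-1)(b-1)=g$. On the blown-up plane write $E_0=aH-be_1$, so that $(a-b-1)(a+b-2)=2g$.

Let $g\geq 1$. The case $X_0=\PP^2$ is clear. In the other two cases both factors are positive, because $E_0$ has positive area. On $S^2\times S^2$ we blow up a point off $E_0$ and contract the two fibers through it. We get a plane curve of degree $a+b\leq g+3$. On the blown-up plane we have $E_0^2>0$, so $e_1\cdot E_0\geq0$ by \ref{prop:known}(ii). Contracting $e_1$ we get a plane curve of degree $a\leq g+2$.

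Let $g=0$. If $E_0^2\geq 1$, we blow up points of $E_0$ and use \ref{prop:known}(v). Assume $E_0^2\leq 0$. The two formulas and positivity of area show that either $E_0=H-e_1$, or $F\cdot E_0=1$ for a fiber class $F$. So, after at most one blow-up off $E_0$, some exceptional class meets $E_0$ once. Its contraction increases $E_0^2$ and leaves $b_2\leq 2$. We conclude by induction.

(ii) First, $E_0$ is not a sphere of square $-1$. Otherwise its contraction gives either a surface with an exceptional class, which is then orthogonal to $E_0$, or $S^2\times S^2$, and then $F-E_0$ is exceptional and meets $E_0$ once. Both contradict minimality.

Put $\NE'=\{z\in\NE: z\cdot E_0\geq 0\}$. Positivity of intersections gives $\NE=\NE'+\R_{\geq0}E_0$. So every extremal ray lies in $\NE'$, except possibly $\R_{\geq 0}E_0$ when $\gamma>0$. If an extremal ray in $\NE'$ is $N$-negative then it is $K_0$-negative, so it is spanned by an exceptional sphere $L$. By minimality $L\cdot E_0\geq 2$, so $N\cdot L\geq 0$, a contradiction. By \eqref{eq:N} it remains to exclude the case $g=0$, $\gamma\in\{2,3\}$.

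In this case put $P=K_0+(1-\frac2\gamma)E_0$ and $\omega'=\omega+\frac1\gamma(\omega\cdot E_0)E_0$, where $\omega$ is the class of a taming form. Both are orthogonal to $E_0$, and $\omega'$ is positive on $\NE'-\{0\}$. Since $b_2\geq 3$, we can choose $\omega$ so that $\omega'$ is not a multiple of $P$.

Suppose $P$ is not nef. Let $\lambda>0$ be maximal such that $M=\omega'+\lambda P$ is nef. Then $M$ vanishes on an extremal ray lying in $\NE'$. This ray is $P$-negative, hence $K_0$-negative, so it is spanned by an exceptional sphere $L$ with $L\cdot E_0\geq 2$. The class $M$ is nonzero and lies in the positive cone, so $M^\perp$ is negative semidefinite. It contains $L$ and $E_0$, hence $(L\cdot E_0)^2\leq\gamma<4$, a contradiction.

Thus $P$ lies in the positive cone. From $0\leq P^2=K_0^2+(\gamma-2)^2/\gamma$ we get $K_0^2\geq 0$, so $-K_0$ lies in the positive cone too. Then $0\leq -K_0\cdot P=-P^2$, which forces $\gamma=2$ and $P=K_0$. But $K_0$ and $-K_0$ cannot both lie in this cone. \end{proof}

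\subsection{Semigroups} Let $\bar E\subseteq\PP^2$ be a symplectic cuspidal curve of degree $d$ and genus $g$. Let $\Gamma_1,\ldots,\Gamma_c$ be the semigroups of its cusps. If there are no cusps, we mark one smooth point. Put $$R(n)=\min_{n_1+\ldots+n_c=n}\ \sum_i\#\big(\Gamma_i\cap[0,n_i)\big).$$

\begin{theorem}\label{thm:BL} For $-1\leq j\leq d-2$ and $0\leq k\leq g$ we have $$R(jd+1-2k)\leq \tfrac12(j+1)(j+2)+g-k.$$ \end{theorem}

This is due to Borodzik and Livingston \cite{BL} for $g=0$. The general case is due to Bodn\'ar, Celoria and Golla \cite{BCG} and to Borodzik, Hedden and Livingston \cite{BHL}. The proofs estimate Heegaard Floer correction terms of the boundary of a neighborhood of $\bar E$. They use only the genus formula and the fact that $\bar E$ is smooth away from cones over algebraic knots, so they apply to symplectic curves (cf. \cite[\S 2]{GS}).

Bodn\'ar and N\'emethi \cite{BN} showed that $R$ depends only on the multiplicities of the cusps. In the same spirit we turn \ref{thm:BL} into a statement about homology classes. Put $$q=6+2g+8\lceil g/2\rceil.$$ Thus $6g+6\leq q\leq 6g+10$, and $q=6$ for rational curves.

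\begin{proposition}\label{prop:w} There is a blow-up $X$ of $\PP^2$, on which the proper transform $E$ of $\bar E$ is smooth, and a class $w\in H_2(X,\Z)$, such that $$w\equiv K+E \pmod 2,\qquad w\cdot E=0,\qquad |w\cdot H|\leq 1,\qquad w^2\geq K\cdot(K+E)-q.$$ Here $H$ is the class of a line. \end{proposition}

\begin{proof} Take $j=\lfloor (d-3)/2\rfloor$ and $k=\lfloor g/2\rfloor$. Choose $n_1,\ldots,n_c$ realizing the minimum $R(jd+1-2k)$. In the complex model of the $i$-th cusp let $I_i$ be the ideal of germs whose intersection number with $\bar E$ is at least $n_i$. It is integrally closed and has colength $\#(\Gamma_i\cap[0,n_i))$.

For a point $x$ equal or infinitely near to this cusp, let $a_x$ and $m_x$ be the multiplicities of $I_i$ and of $\bar E$ at $x$. By the Hoskin-Deligne formula the colength of $I_i$ is $\sum\frac12a_x(a_x+1)$. Noether's formula for a general member of $I_i$ gives $\sum a_xm_x\geq n_i$ (see \cite{CA} for both formulas). We discard the points with $m_x=0$ and sum over all cusps. By \ref{thm:BL} $$\sum_x\tfrac12a_x(a_x+1)\leq\tfrac12(j+1)(j+2)+\lceil g/2\rceil,\qquad \sum_xa_xm_x\geq jd+1-g.$$

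Blow up these points and all singular points of the successive transforms. Then $E=dH-\sum m_xe_x$, and the class $A=jH-\sum a_xe_x$ has $\chi(A)\geq-\lceil g/2\rceil$ and $A\cdot E\leq g-1$. If we blow up a further point of $E$ and add the new exceptional class to $A$, then $A\cdot E$ grows by one, while $\chi(A)$ and $A\cdot H$ do not change. So we may assume $A\cdot E=g-1$.

Put $w=2A-K-E$. Then $w\cdot E=0$ and $w\cdot H=2j+3-d\in\{0,-1\}$. Finally, $$w^2=(2A-K)^2-E^2=K^2+8\chi(A)-8-(2g-2-K\cdot E)\geq K\cdot(K+E)-q.\qedhere$$ \end{proof}

\section{Two inequalities}\label{sec:ineq}

From now on $X$, $E$, $H$ and $w$ are as in \ref{prop:w}, and $(X_0,E_0)$ is a minimal pair obtained by blowing down $(X,E)$. By \ref{lem:minimal}(i) both theorems hold if $b_2(X_0)\leq 2$, so we assume $b_2(X_0)\geq 3$.

Let $\G$ be the set of exceptional classes of the successive blow-downs. Write $\G=\G_0\cup\G_1$, where $G\cdot E=i$ for $G\in\G_i$. We have an orthogonal decomposition $$H_2(X,\Z)=H_2(X_0,\Z)\oplus\bigoplus_{G\in\G}\Z G,\qquad K=K_0+\sum_{\G}G,\qquad E=E_0-\sum_{\G_1}G.$$ A standard basis for $X_0$ together with $\G$ is a standard basis for $X$, and the positive cone of $X_0$ lies in that of $X$.

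Put $h_G=G\cdot H\geq 0$. The projection of $H$ to $H_2(X_0,\Z)$ is $H'=H+\sum h_GG$. It lies in the positive cone, and
\begin{equation}\label{eq:H} H'^2=1+\sum h_G^2,\qquad K_0\cdot H=-3-\sum h_G.\end{equation}
We have no control over the numbers $h_G$ or the size of $\G$. The estimates below are arranged so that they cancel.

Write $w=w_0+\sum c_GG$ with $w_0\in H_2(X_0,\Z)$. Then $w_0\equiv K_0+E_0 \pmod 2$, and $c_G$ is odd on $\G_0$ and even on $\G_1$. Put $$s=w_0\cdot E_0=-\sum_{\G_1}c_G,\qquad b_G=\max(|c_G|-1,0),\qquad S=\sum_{\G}(c_G^2-|c_G|).$$ Clearly $\sum b_G^2\leq S$. Since $K\cdot(K+E)=p-\#\G_0$, proposition \ref{prop:w} gives
\begin{equation}\label{eq:w0} w_0^2\geq p-q+\sum_{\G_0}(c_G^2-1)+\sum_{\G_1}c_G^2\geq p-q+S+|s|.\end{equation}
We are free to replace $w$ by $-w$. So if $p>q$, we assume that $w_0$ lies in the interior of the positive cone.

\begin{lemma}\label{lem:key} With the notation as above:
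\begin{enumerate}[(i)]
\item $(w_0+K_0)\cdot H<\sum b_Gh_G$,
\item if $u\in H_2(X_0,\R)$ lies in the positive cone and $u^2\geq S$, then $u\cdot H\geq\sum b_Gh_G$.
\end{enumerate}
\end{lemma}

\begin{proof} By \eqref{eq:H} we have $$1\geq w\cdot H\geq w_0\cdot H-\sum(b_G+1)h_G=(w_0+K_0)\cdot H+3-\sum b_Gh_G,$$ which gives (i). By \eqref{eq:cone} and the Cauchy-Schwarz inequality, $$u\cdot H=u\cdot H'\geq\Big(\sum b_G^2\Big)^{1/2}\Big(\sum h_G^2\Big)^{1/2}\geq\sum b_Gh_G.\qedhere$$ \end{proof}

\begin{proposition} Let $0<\tau\leq\frac12$ be such that $(K_0+\tau E_0)\cdot H\geq 0$. Then
\begin{equation} p\leq q+\tau^2\max(\gamma,0).\tag{$\star$}\label{eq:star}\end{equation}
\end{proposition}

\begin{proof} Suppose not. Then $p>q$, and for $0\leq t\leq\tau$ the inequality \eqref{eq:w0} gives $$(w_0-tE_0)^2\geq w_0^2-|s|-\tau^2\max(\gamma,0)>S\geq 0.$$ So the segment from $w_0$ to $u=w_0-\tau E_0$ stays in the positive cone, and $u^2>S$. By \ref{lem:key}(ii) $$(w_0+K_0)\cdot H=u\cdot H+(K_0+\tau E_0)\cdot H\geq\sum b_Gh_G,$$ which contradicts \ref{lem:key}(i). \end{proof}

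\begin{proof}[Proof of \ref{thm:volume}] By \ref{lem:minimal}(ii) the class $N$ is nef and lies in the positive cone. So $N\cdot H\geq 0$ and we can take $\tau=\frac12$ in \eqref{eq:star}. By \eqref{eq:N} we have $-\gamma\leq 4g-4$, hence $$N^2=4p-\gamma\leq 4q+\max(-\gamma,0)\leq 4q+4g.$$ This is at most $28g+40$, and it equals $24$ for $g=0$. \end{proof}

When $N$ is a multiple of the fiber of a ruling, \eqref{eq:star} does not bound $p$. The second inequality treats this case, using the parity of $w_0$.

\begin{proposition}\label{prop:ruling} Let $H_0,e_1,\ldots,e_n$ be a standard basis for $X_0$. Assume that $N=\mu F$, where $F=H_0-e_1$ and $\mu\in\Z$. Then
\begin{equation} p\leq q.\tag{$\diamond$}\label{eq:diamond}\end{equation}
\end{proposition}

\begin{proof} We have $F\cdot K_0=-2$, $F\cdot E_0=4$ and $e_i\cdot E_0=2$ for $i\geq 2$. Intersecting $N$ with $E_0$ and with $K_0$ we find $$K_0\cdot E_0=4\mu+2-2g,\qquad K_0^2=g-1-3\mu,\qquad p=\mu+1-g.$$

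Suppose $p>q$. Then $\mu\geq q$. The number $\varphi=w_0\cdot F$ is positive. It is also even, because $(K_0+E_0)\cdot F=2$. Put $u=w_0+K_0$. Since $2K_0\cdot w_0=\mu\varphi-s$, \eqref{eq:w0} gives
\begin{equation}\label{eq:u} u^2\geq S+\mu(\varphi-2)-q,\qquad u\cdot F=\varphi-2.\end{equation}
If $\varphi\geq 4$ then $u^2>S$ and $u$ lies in the positive cone, so the two parts of \ref{lem:key} contradict each other.

Thus $\varphi=2$. Then $u\cdot F=0$, so $u=aF+\sum_{i\geq2}y_ie_i$. The $y_i$ are even, because $u\equiv E_0\equiv\mu F\pmod 2$. By \eqref{eq:u} we have $\sum y_i^2+S\leq q$. Computing $u\cdot E_0$ in two ways we get $$a=\mu+\tfrac12(1-g)+\tfrac14s-\tfrac12\sum y_i.$$ For even $y$ we have $\frac32|y|\leq y^2$. For even $c\neq0$ we have $\frac14|c|+|c|-1\leq c^2-|c|$, so $\frac14|s|+\sum b_G\leq S$. Therefore $$a-\sum|y_i|-\sum b_G\geq \mu+\tfrac12(1-g)-\sum y_i^2-S\geq p-q+\tfrac12(g-1)>0.$$

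The classes $F-e_i$ for $i\geq 2$ and $F-G$ for $G\in\G$ are exceptional on $X$. Hence the numbers $e_i\cdot H$ and $h_G$ lie between $0$ and $F\cdot H$. We obtain $$u\cdot H-\sum b_Gh_G\geq (F\cdot H)\Big(a-\sum|y_i|-\sum b_G\Big)\geq 0,$$ which contradicts \ref{lem:key}(i). \end{proof}

\section{The degree}\label{sec:degree}

In this section we prove \ref{thm:main}. The argument is arithmetical. It follows the classical Noether reduction and Iitaka's study of plane curves with small plurigenera \cite{Ii}.

For a standard basis $H_0,e_1,\ldots,e_n$ of $H_2(X_0,\Z)$ write $E_0=\delta H_0-\sum m_ie_i$ with $m_1\geq\ldots\geq m_n$. Put $m_i=0$ for $i>n$. By \ref{lem:minimal}(ii) we have $m_n\geq 2$ and $\delta-m_1-m_2\geq 2$. We choose a basis with $\delta$ minimal. By \ref{prop:known}(i)
\begin{equation}\label{eq:reduced}\delta\geq m_1+m_2+m_3.\end{equation}
By \ref{prop:known}(iv) we can contract $e_1,\ldots,e_n$. The result is a plane curve of degree $\delta$, with ordinary points of multiplicities $m_i$, which is Cremona equivalent to $\bar E$. So it remains to bound $\delta$. Put $$\epsilon=3\delta-m_1-\ldots-m_9.$$

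\begin{lemma}\label{lem:eps} With the notation as above:
\begin{enumerate}[(i)]
\item $\epsilon\geq 0$ and $\delta\leq 3(\epsilon+m_9)$,
\item $(2m_9-1)\epsilon\leq 2g-2+\sum_{i>9}m_i(m_i-1)$,
\item if $\epsilon=0$ then the plane curve above is a Halphen curve.
\end{enumerate}
\end{lemma}

\begin{proof} Put $\delta'=\delta-3m_9$ and $m_i'=m_i-m_9$ for $i\leq 8$. By \eqref{eq:reduced} we have $m_1'+m_2'+m_3'\leq\delta'$, so $\sum m_i'\leq\frac83\delta'$. Hence $\epsilon=3\delta'-\sum m_i'\geq\frac13\delta'\geq0$, which gives (i). We also have $\sum m_i'^2\leq m_1'^2+m_2'^2+6m_3'^2\leq\delta'^2$. The adjunction formula reads $$2g-2=\Big(\delta'^2-\sum m_i'^2\Big)+(2m_9-1)\epsilon-\sum_{i>9}m_i(m_i-1),$$ which gives (ii).

If $\epsilon=0$ then $\delta'=0$, so $\delta=3m_9$ and $m_1=\ldots=m_9$. The same formula shows that either $n=9$ and $g=1$, or $n=10$, $m_{10}=2$ and $g=0$. \end{proof}

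We may thus assume $\epsilon\geq 1$. If $n\leq 9$ then $\epsilon=-K_0\cdot E_0\leq 2g-2$ by \eqref{eq:N}, so $g\geq 2$. By \ref{lem:eps} we get $m_9\leq g$ and $\delta\leq 9g$, as required.

Assume $n\geq 10$. We compute $p+\epsilon=\sum_{i>9}(m_i-1)$. Together with \ref{lem:eps}(ii) this gives
\begin{equation}\label{eq:m9} m_{10}\leq p+\epsilon+1,\qquad (2m_9-1)\epsilon\leq m_{10}(p+\epsilon)+2g-2.\end{equation}
Since $m_{10}\leq m_9$, we get $(m_9-1)\epsilon\leq m_9p+2g-2$. Since $m_9\geq 2$, it follows that
\begin{equation}\label{eq:eps}\epsilon\leq 2\max(p,q)+2g-2.\end{equation}

\medskip\noindent\emph{Case 1.} $p\leq q$.

By \eqref{eq:m9} $$\epsilon+m_9\leq \frac32\epsilon+q+1+\frac{q^2+q+2g-2}{2\epsilon}.$$ The right side is a convex function of $\epsilon$, so by \eqref{eq:eps} it suffices to evaluate it at $1$ and at $2q+2g-2$. For $g=0$ the two values are $\frac{57}2$ and $24$. Hence $\epsilon+m_9\leq 28$, and $\delta\leq 84$ by \ref{lem:eps}(i). In general the first value is $\frac12(q^2+3q+2g+3)$ and the second is at most $5q$. Both are at most $q^2$, so $\delta\leq 3q^2\leq 12(3g+5)^2$.

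\medskip\noindent\emph{Case 2.} $p>q$.

Put $r=\delta-m_1$. By \eqref{eq:reduced} we have $r\geq m_2+m_3\geq 4$. If $r=4$ then $m_i=2$ for $2\leq i\leq n$, so $N=(m_1-2)(H_0-e_1)$, contrary to \eqref{eq:diamond}. Thus $r\geq 5$.

If $m_1\leq\frac13\delta$, put $\tau=3/\delta$. Then $K_0+\tau E_0=\sum(1-\tau m_i)e_i$. If $m_1>\frac13\delta$, put $\tau=2/r$. Then $$K_0+\tau E_0=(\tau m_1-1)(H_0-e_1-e_2)+\tau(m_1-m_2)e_2+\sum_{i\geq 3}(1-\tau m_i)e_i.$$ In both cases $\tau\leq\frac12$ and $K_0+\tau E_0$ is a non-negative combination of exceptional classes. So \eqref{eq:star} applies. Since $4p-\gamma=N^2\geq 0$, it gives
\begin{equation}\label{eq:tau} 4\tau^2\geq\frac{p-q}{p}\geq\frac1{q+1}.\end{equation}

For $\tau=3/\delta$ we get $\delta\leq 6\sqrt{q+1}$. For $\tau=2/r$ we get $r\leq 4\sqrt{q+1}$. Since $r\geq 5$, in the latter case \eqref{eq:tau} also gives $p\leq\frac{25}9q$. We have $m_2+\ldots+m_9\leq 4r$, so $\epsilon\geq 2m_1-r$. By \eqref{eq:eps} $$\delta=r+m_1\leq\tfrac12(3r+\epsilon)\leq 6\sqrt{q+1}+\tfrac{25}{9}q+g-1.$$ In either case $\delta\leq 6q$. This is smaller than the bounds of Case 1, so \ref{thm:main} is proved.

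\section{Halphen curves}\label{sec:halphen}

For a rational cuspidal curve, the proof of \ref{prop:w} gives for every $j$ with $-1\leq j\leq d-2$ a class $A$, such that
\begin{equation}\label{eq:A} A\cdot H=j,\qquad A\cdot E=-1,\qquad \chi(A)\geq 0.\end{equation}
We used only the middle value of $j$. The following example shows that even all values together do not exclude a Halphen curve.

\begin{example} Put $f=3H_0-e_1-\ldots-e_9$, and let $E_0=kf-2e_{10}$ be the class of a rational Halphen curve with $k\geq 2$. Blow up one point of $E_0$, with exceptional class $G$, and four points off $E_0$, with classes $G_1,\ldots,G_4$. Then $E=E_0-G$.

The class $H=3H_0-2G-G_1-\ldots-G_4$ belongs to a standard basis. In this basis $E$ has degree $9k-2$, and its multiplicities can be grouped into four multiplicity sequences of cusps: $$(6k-1,3k-1,3k-1),\qquad (3k-1,3k-1),\qquad (\underbrace{k,\ldots,k}_{9}),\qquad (2).$$

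For $a\in\Z$ and $I\subseteq\{1,2,3,4\}$ the classes $$af-G+\sum_{i\in I}G_i\qquad\text{and}\qquad af-e_{10}+G+\sum_{i\in I}G_i$$ have $\chi=0$ and intersection number $-1$ with $E$. Their intersection numbers with $H$ are $9a-2+\#I$ and $9a+2+\#I$. These cover all integers, so \eqref{eq:A} has a solution for every $j$. \end{example}

We do not claim that cuspidal curves with these singularities exist. The example shows only that a proof of the full symplectic conjecture needs an obstruction beyond \eqref{eq:A}.

\begin{thebibliography}{MKM83}

\bibitem[BCG16]{BCG} J.~Bodn\'ar, D.~Celoria and M.~Golla, \emph{Cuspidal curves and Heegaard Floer homology}, Proc. Lond. Math. Soc. \textbf{112} (2016), arXiv:1409.3282.

\bibitem[BHL17]{BHL} M.~Borodzik, M.~Hedden and C.~Livingston, \emph{Plane algebraic curves of arbitrary genus via Heegaard Floer homology}, Comment. Math. Helv. \textbf{92} (2017), arXiv:1409.2111.

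\bibitem[BL14]{BL} M.~Borodzik and C.~Livingston, \emph{Heegaard Floer homology and rational cuspidal curves}, Forum Math. Sigma \textbf{2} (2014), e28.

\bibitem[BN16]{BN} J.~Bodn\'ar and A.~N\'emethi, \emph{Lattice cohomology and rational cuspidal curves}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[CA00]{CA} E.~Casas-Alvero, \emph{Singularities of plane curves}, London Math. Soc. Lecture Note Ser. 276, Cambridge University Press, 2000.

\bibitem[Coo59]{Coo} J.~L.~Coolidge, \emph{A treatise on algebraic plane curves}, Dover, New York, 1959.

\bibitem[GK20]{GK} M.~Golla and F.~K\"utle, \emph{Symplectic isotopy of rational cuspidal sextics and septics}, arXiv:2008.10923.

\bibitem[GS22]{GS} M.~Golla and L.~Starkston, \emph{The symplectic isotopy problem for rational cuspidal curves}, Compos. Math. \textbf{158} (2022), arXiv:1907.06787.

\bibitem[Iit99]{Ii} S.~Iitaka, \emph{Birational geometry of plane curves}, Tokyo J. Math. \textbf{22} (1999).

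\bibitem[KP17]{KP} M.~Koras and K.~Palka, \emph{The Coolidge-Nagata conjecture}, Duke Math. J. \textbf{166} (2017), arXiv:1502.07149.

\bibitem[LL01]{LL} T.-J.~Li and A.-K.~Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of $4$-manifolds with $b^+=1$}, J. Differential Geom. \textbf{58} (2001), 331--370.

\bibitem[McD90]{McD} D.~McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem[MKM83]{KM} N.~Mohan Kumar and M.~P.~Murthy, \emph{Curves with negative self-intersection on rational surfaces}, J. Math. Kyoto Univ. \textbf{22} (1982/83), 767--777.

\bibitem[MO15]{MO} D.~McDuff and E.~Opshtein, \emph{Nongeneric $J$-holomorphic curves and singular inflation}, Algebr. Geom. Topol. \textbf{15} (2015), 231--286.

\bibitem[Pal12]{Pal} K.~Palka, \emph{The Coolidge-Nagata conjecture holds for curves with more than four cusps}, arXiv:1202.3491.

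\bibitem[Zha17]{Zh} W.~Zhang, \emph{The curve cone of almost complex $4$-manifolds}, Proc. Lond. Math. Soc. \textbf{115} (2017), arXiv:1501.06744.

\end{thebibliography}
\end{document}
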